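\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{thm1}{Theorem 1.4}
\newtheorem*{thm2}{Theorem 1.5}
\newtheorem*{thm3}{Theorem 1.6}
\newtheorem*{thm4}{Theorem 1.7}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{{\mathcal H}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Visibility measures via polar coordinates]{Visibility measures on rank one asymptotically harmonic manifolds via polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of the theorems of Knieper and Peyerimhoff on
  harmonic functions on rank one asymptotically harmonic manifolds
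  whose curvature tensor and its covariant derivative are bounded. We
  obtain (a) the Radon-Nikodym derivative of the visibility measures by
  writing one volume integral in polar coordinates about two different
  points, (b) the geometric compactification and the solution of the
  Dirichlet problem at infinity from one estimate for angles, and (c)
  the vanishing results for bounded eigenfunctions from an ordinary
  differential equation and the maximum principle. Gromov
  hyperbolicity is not used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Asymptotic harmonicity, the requirement that a single constant be the
mean curvature of every horosphere, goes back to the work of Ledrappier
\cite{Led} on harmonic and Bowen-Margulis measures in negative
curvature. Knieper and Peyerimhoff \cite{KnPe2} studied harmonic
functions on such spaces with no assumption on the sign of the curvature
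and no compact quotient. This article gives simpler proofs of their four
main theorems under the same hypotheses. We keep their notation and the
numbering of the theorems.

Let $(X,g)$ be complete, simply connected, free of conjugate points and
of dimension $n \ge 2$. We write $c_v$ for the geodesic with initial
vector $v \in SX$ and $\Phi^t$ for the geodesic flow. The orthogonal
Jacobi tensors $A_v$ and $S_{v,r}$ along $c_v$ are determined by
$$ A_v(0) = 0, \quad A_v'(0) = \id, \qquad S_{v,r}(0) = \id, \quad S_{v,r}(r) = 0. $$
The stable and unstable Jacobi tensors are
$S_v = \lim_{r \to \infty} S_{v,r}$ and $U_v(t) = S_{-v}(-t)$, and we put
$$ S(v) = S_v'(0), \qquad U(v) = U_v'(0), \qquad D(v) = U(v) - S(v). $$

\begin{dfn}
  $X$ is {\em asymptotically harmonic} if the function $\tr U$ on $SX$
  is a constant $h \ge 0$.
\end{dfn}

\begin{dfn}[\cite{Kn2}]
  $X$ has {\em rank one} if $D(v)$ is invertible for at least one
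  $v \in SX$.
\end{dfn}

{\em Throughout the article, $X$ is a rank one asymptotically harmonic
manifold such that, for some constants $R_0, R_0' > 0$,}
\begin{equation} \label{eq:curv}
  \Vert R \Vert \le R_0, \qquad \Vert \nabla R \Vert \le R_0'.
\end{equation}
Apart from classical facts, we rely on one earlier result about these
spaces, which is also an input of the proofs in \cite{KnPe2}: $\det D$
is a positive constant (\cite{KnPe1}, see Theorem \ref{thm:det}
below). No statement of \cite{KnPe2} is assumed.

In Sections 2 and 3 we show that a geodesic far from a point subtends an
exponentially small angle at that point. This estimate takes the place
of the uniform divergence of geodesics, the comparison of distances on
spheres and the Gromov hyperbolicity used in \cite[Sections
2--4]{KnPe2}. Let $X(\infty)$ be the set of geodesic rays, two rays
$c_1,c_2$ being identified if they are {\em asymptotic}, that is, if
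$d(c_1(t),c_2(t))$ is bounded. The estimate implies that the maps
$\varphi_p: S_pX \to X(\infty)$, $v \mapsto c_v(\infty)$, are bijective,
and it provides the cone topology on $\overline X = X \cup X(\infty)$.

\begin{dfn}
  Let $\theta_p$ be the standard measure on the sphere $S_pX$ and
  $\omega_n$ its total mass. The {\em visibility measure} $\mu_p$ is the
  image of $\theta_p/\omega_n$ under $\varphi_p$.
\end{dfn}

Section 4 contains the proof of the central result. For $v \in S_qX$ and
$\xi = c_v(\infty)$, let $b_{v,t}(p) = d(c_v(t),p) - t$, and let
$b_v = b_{q,\xi} = \lim_{t \to \infty} b_{v,t}$ be the Busemann function.

\begin{theorem} \label{thm:RN}
  For all $p,q \in X$, the measures $\mu_p$ and $\mu_q$ are equivalent,
  and
  $$ \frac{d\mu_p}{d\mu_q}(\xi) = e^{-h b_{q,\xi}(p)}. $$
\end{theorem}

The proof in \cite{KnPe2}, like the one of Castillon and Sambusetti
\cite{CaSam} in pinched negative curvature, maps $S_qX$ to $S_pX$ by way
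of a large sphere. One has to show that this map is bijective, compute
its Jacobian, bound the Jacobian uniformly and find its limit. We avoid
all of these steps by considering
$$ \epsilon \int_X F(y)\, e^{-(h+\epsilon)d(p,y)}\, dy, \qquad F \in C(\overline X). $$
Its limit as $\epsilon \to 0$ can be read off in polar coordinates about
any point $q$, and the theorem says that the answer does not depend on
$q$. The weight is that of Patterson \cite{Pa} and Sullivan \cite{Su}.
The closest earlier argument is due to Zimmer \cite[Section 3.3]{Zi},
who used this weighted volume on {\em harmonic} manifolds to identify
harmonic and visibility measures. There the volume density is radial.
Our point is that its asymptotic behaviour along each ray is enough.

In Section 5 we treat the Dirichlet problem at infinity.

\begin{theorem} \label{thm:Dir}
  For every continuous $f: X(\infty) \to \R$, the function
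  $$ H_f(x) = \int_{X(\infty)} f(\xi)\, d\mu_x(\xi) $$
  is harmonic on $X$ and satisfies $\lim_{x \to \xi} H_f(x) = f(\xi)$
  for all $\xi \in X(\infty)$. It is the only function with these two
  properties.
\end{theorem}

Harmonicity follows from Theorem \ref{thm:RN}, as in \cite{KnPe2}. For
the boundary values, we replace the estimate of Busemann functions by
Gromov products with two applications of the angle estimate.

Section 6 deals with eigenfunctions. An exhaustion $\{K_j\}$ of a
horosphere by compact domains with smooth boundary is called
{\em isoperimetric} if $\vol_{n-2}(\partial K_j)/\vol_{n-1}(K_j) \to 0$.

\begin{theorem} \label{thm:mean}
  Suppose that $f \in C^\infty(X)$ is bounded and
  $\Delta f + \lambda f = 0$ with $\lambda \in \R \setminus \{0\}$. Then
  every isoperimetric exhaustion $\{K_j\}$ of a horosphere satisfies
  $$ \lim_{j \to \infty} \frac{1}{\vol_{n-1}(K_j)} \int_{K_j} f(x)\, dx = 0. $$
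\end{theorem}

\begin{theorem} \label{thm:eigen}
  Suppose that $F \in C(\overline X)$ is smooth on $X$ and
  $\Delta F + \lambda F = 0$ there, with
  $\lambda \in \R \setminus \{0\}$. Then $F$ vanishes on $X(\infty)$.
\end{theorem}

For Theorem \ref{thm:mean} we keep the method of \cite{KaPe,KnPe2} and
only shorten the passage to the limit. Theorem \ref{thm:eigen} is derived
in \cite{KnPe2} from Theorem \ref{thm:mean}, the polynomial volume growth
of horospheres and a mean value property at infinity. We prove it
directly by comparison on unit balls. A similar comparison was used in
hyperbolic space by Bonorino and Klaser \cite{BoKl}.

\section{Volume density and growth of Jacobi fields}

Put $k = \sqrt{R_0}$, and identify the normal spaces along a geodesic by
parallel translation. We use the following standard facts (see
\cite{Eb2,Kn1} for (F1)--(F3)).
\begin{itemize}
\item[(F1)] Each $\exp_q$ is a diffeomorphism. In the polar coordinates
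  $y = c_v(t)$, $v \in S_qX$, the volume element is
  $dy = \det A_v(t)\, dt\, d\theta_q(v)$.
\item[(F2)] The symmetric endomorphisms $S_{v,t}'(0)$ increase to $S(v)$
  as $t \to \infty$. We have $S_{v,t}'(0) \ge -k \coth(kt)$ and
  $-k \le S(v) \le U(v) \le k$.
\item[(F3)] We have $U_v'(t) = U(\Phi^t v) U_v(t)$. Both $U(\Phi^t v)$
  and $S(\Phi^t v)$ solve the Riccati equation
  $Y' + Y^2 + R(\cdot,c_v')c_v' = 0$.
\item[(F4)] Busemann functions are smooth, $w = \grad b_v(x)$ is a unit
  vector, and the Hessian of $b_v$ at $x$ equals $U(w)$ on $w^\perp$. In
  particular, $\Delta b_v = h$.
\end{itemize}
Fact (F4) is the geometric meaning of $\tr U = h$. With $C^2$ in place of
smooth, it follows from \cite[Theorem 1]{Es}, because $U$ is continuous by
Dini's theorem (see also \cite[Remark 2.2(c)]{He}). Elliptic regularity
then gives smoothness.

The result of \cite{KnPe1} mentioned in the Introduction reads as follows.

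\begin{theorem}[{\cite[Theorem 1.3]{KnPe1}}] \label{thm:det}
  On a rank one asymptotically harmonic manifold satisfying
  \eqref{eq:curv}, there are constants $\delta, \rho > 0$ such that
  $\det D(v) = \delta$ and $D(v) \ge \rho \cdot \id$ for all $v \in SX$.
\end{theorem}

Since $S(v) = -U(-v)$, we have $2h = \tr D(v)$, so that $h > 0$.

Both parts of the next lemma are known (see \cite{Bo,Kn2,KnPe2}). We
derive them together from one identity.

\begin{lemma} \label{lem:A}
  There is a constant $a > 0$ such that, for all $v \in SX$,
  \begin{itemize}
  \item[(i)] $0 < e^{-ht} \det A_v(t) \le 1/\delta$ for $t > 0$, and
    $e^{-ht} \det A_v(t) \to 1/\delta$ as $t \to \infty$;
  \item[(ii)] $\Vert A_v(t) x \Vert \ge a e^{\rho t/2} \Vert x \Vert$ for
    $t \ge 1$ and $x \in v^\perp$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $D_t = U(v) - S_{v,t}'(0)$. The Jacobi tensors $U_v - S_{v,t}$ and
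  $A_v D_t$ have the same value and derivative at $0$, so they
  coincide. Evaluating at $t$ gives
  \begin{equation} \label{eq:UAD}
    U_v(t) = A_v(t) D_t.
  \end{equation}
  By (F3) and $\tr U = h$ we have $\det U_v(t) = e^{ht}$. Hence
  $e^{-ht} \det A_v(t) = 1/\det D_t$, and (i) follows because $D_t$
  decreases to $D(v) > 0$.

  For (ii), fix $t \ge 1$ and let $y = D_t^{-1}x$ and $J(s) = U_v(s)y$.
  Then $J(t) = A_v(t)x$ by \eqref{eq:UAD}, and
  $\Vert x \Vert \le (k + k\coth k) \Vert y \Vert$ by (F2). Write $U,S,D$
  for the values of these tensors at $\Phi^s v$, and put
  $m(s) = \langle DJ,J \rangle$. By (F3), $J' = UJ$ and
  $D' = S^2 - U^2$. Therefore
  $$ m' = \Vert SJ \Vert^2 - \Vert UJ \Vert^2 + 2 \langle UJ - SJ, UJ \rangle
     = \Vert DJ \Vert^2 \ge \rho\, m, $$
  and we conclude that
  $2k \Vert J(t) \Vert^2 \ge m(t) \ge e^{\rho t} m(0) \ge \rho e^{\rho t} \Vert y \Vert^2$.
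\end{proof}

\section{Visibility and the geometric compactification}

Let $[x,y]$ be the geodesic segment from $x$ to $y$. For $x \neq p$, let
$\sigma_p(x) \in S_pX$ be the initial vector of $[p,x]$, and write
$\angle_p(x,y) = \angle(\sigma_p(x),\sigma_p(y))$. The next statement is a
quantitative form of the uniform visibility axiom. Its proof is the radial
projection argument familiar from negative curvature (compare
\cite{EON}), with Lemma \ref{lem:A}(ii) in place of Rauch's theorem.

\begin{prop} \label{prop:vis}
  There is a constant $C > 0$ such that, for all $r > 0$ and
  $p,x,y \in X$,
  $$ d(p,[x,y]) \ge r \quad \Longrightarrow \quad
     \angle_p(x,y) \le \alpha(r) := C e^{-\rho r/4}. $$
\end{prop}

\begin{proof}
  Choosing $C \ge \pi e^{\rho/4}$, we may assume $r \ge 1$. Parametrize
  $[x,y]$ by arc length as $\gamma(s) = \exp_p(\ell(s)v(s))$, with
  $v(s) \in S_pX$, in such a way that $\gamma(0)$ is a point nearest to
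  $p$. Then $\ell(s) \ge r$ and $|s| \le \ell(s) + \ell(0) \le 2\ell(s)$,
  so $\ell(s) \ge r/2 + |s|/4$. The Gauss lemma and Lemma
  \ref{lem:A}(ii) give
  $$ 1 = \Vert \gamma'(s) \Vert \ge \Vert A_{v(s)}(\ell(s))\, v'(s) \Vert
     \ge a e^{\rho \ell(s)/2} \Vert v'(s) \Vert. $$
  Consequently,
  \[ \angle_p(x,y) \le \int \Vert v'(s) \Vert\, ds
     \le \frac{e^{-\rho r/4}}{a} \int_{-\infty}^\infty e^{-\rho |s|/8}\, ds
     = \frac{16}{a\rho}\, e^{-\rho r/4}. \qedhere \]
\end{proof}

Eberlein \cite{Eb1} showed that uniform visibility leads to a
compactification in the absence of conjugate points. We include a proof of
what is needed. Extend $\varphi_p$ to a map $\bar\varphi_p$ from the
closed unit ball of $T_pX$ to $\overline X$ by
$\bar\varphi_p(\frac{t}{1+t}v) = c_v(t)$ for $v \in S_pX$ and $t \ge 0$.

\begin{prop} \label{prop:comp}
  The maps $\bar\varphi_p$ are bijective, and the maps
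  $\bar\varphi_p^{-1} \circ \bar\varphi_q$ are homeomorphisms.
\end{prop}

\begin{proof}
  If $v,w \in S_pX$ and $d(c_v(t),c_w(t)) \le M$ for all $t \ge 0$, then
  Proposition \ref{prop:vis} gives $\angle(v,w) \le \alpha(t-M)$ for all
  $t > M$. Hence $\varphi_p$ is injective.

  Let $q \in X$ and $d_0 = d(p,q)$. For $t > d_0$, consider the continuous
  maps $\Psi_t: S_qX \to S_pX$, $\Psi_t(v) = \sigma_p(c_v(t))$. For
  $t' \ge t$ we have $\angle(\Psi_t(v),\Psi_{t'}(v)) \le \alpha(t-d_0)$.
  Thus $\Psi_t$ converges uniformly to a continuous map $\Psi$.

  We claim that $c_{\Psi(v)}$ is asymptotic to $c_v$. Fix $L > 0$ with
  $\alpha(L) < \pi/2$, and let $z = c_v(s)$ with $t > s \ge d_0 + L$. Since
  $d(z,[q,p]) \ge L$, we have $\angle_z(q,p) < \pi/2$. As
  $\angle_z(q,c_v(t)) = \pi$, it follows that
  $\angle_z(p,c_v(t)) > \pi/2$, and hence $d(z,[p,c_v(t)]) < L$. So $z$
  lies within $L$ of a point $c_{\Psi_t(v)}(s')$, and $|s'-s| \le L + d_0$
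  by the triangle inequality. This gives
  $d(c_v(s),c_{\Psi_t(v)}(s)) \le 2L + d_0$, and the claim follows as
  $t \to \infty$.

  We have shown that $\varphi_p \circ \Psi = \varphi_q$. Since $q$ was
  arbitrary, $\varphi_p$ is surjective, and $\bar\varphi_p$ is bijective.
  The map $\bar\varphi_p^{-1} \circ \bar\varphi_q$ is continuous on the
  open ball by (F1) and equals $\Psi$ on the unit sphere. For $t > d_0$ it
  sends $\frac{t}{1+t}v$ to $\frac{\tau}{1+\tau}\Psi_t(v)$, where
  $\tau = d(p,c_v(t)) \ge t - d_0$. The uniform convergence
  $\Psi_t \to \Psi$ therefore gives continuity on the closed ball.
  Exchanging $p$ and $q$ finishes the proof.
\end{proof}

The {\em cone topology} on $\overline X$ is the one for which the maps
$\bar\varphi_p$ are homeomorphisms. In particular,
$c_v(t) \to c_v(\infty)$ for every $v \in SX$. Setting
$\sigma_p = \varphi_p^{-1}$ on $X(\infty)$ extends $\sigma_p$ and
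$\angle_p$ continuously to $\overline X \setminus \{p\}$. A sequence
$x_j \in X$ converges to $\xi \in X(\infty)$ exactly when
$d(p,x_j) \to \infty$ and $\angle_p(x_j,\xi) \to 0$.

\section{The Radon-Nikodym derivative of the visibility measures}

Fix $p \in X$ and $f \in C(X(\infty))$. As $\overline X$ is a closed ball,
$f$ has an extension $F \in C(\overline X)$. For $0 < \epsilon \le 1$, let
$$ I(\epsilon) = \epsilon \int_X F(y)\, e^{-(h+\epsilon)d(p,y)}\, dy. $$
Let $q \in X$ be arbitrary, and use polar coordinates $y = c_v(t)$ about
$q$. We have $d(p,c_v(t)) = t + b_{v,t}(p)$, so (F1) and the substitution
$s = \epsilon t$ give
$$ I(\epsilon) = \int_{S_qX} \int_0^\infty G_\epsilon(v,s/\epsilon)\, e^{-s}\, ds\, d\theta_q(v), $$
where
$$ G_\epsilon(v,t) = F(c_v(t)) \cdot e^{-(h+\epsilon) b_{v,t}(p)} \cdot e^{-ht} \det A_v(t). $$
By $|b_{v,t}(p)| \le d(p,q)$ and Lemma \ref{lem:A}(i), the three factors
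are bounded uniformly in $v$, $t$ and $\epsilon$. In particular, the
integrals converge absolutely. For fixed $v$ and $s > 0$, with
$t = s/\epsilon$ and $\epsilon \to 0$, the factors tend to
$f(c_v(\infty))$, $e^{-hb_v(p)}$ and $1/\delta$, respectively. Dominated
convergence yields
\begin{equation} \label{eq:limit}
  \lim_{\epsilon \to 0} I(\epsilon)
  = \frac{\omega_n}{\delta} \int_{X(\infty)} f(\xi)\, e^{-h b_{q,\xi}(p)}\, d\mu_q(\xi).
\end{equation}
The left hand side does not involve $q$. For $q = p$, the right hand side
is $\frac{\omega_n}{\delta} \int f\, d\mu_p$. Since $f$ was arbitrary, we
have proved the first theorem of the Introduction:

\begin{thm1}
  For all $p,q \in X$ we have
  $d\mu_p(\xi) = e^{-h b_{q,\xi}(p)}\, d\mu_q(\xi)$. In particular,
  $\mu_p$ and $\mu_q$ are equivalent.
\end{thm1}

\section{The Dirichlet problem at infinity}

We first show that $\mu_x$ concentrates near $x$ when $x$ is far away. Let
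$\beta(\vartheta)$ denote the normalized volume of a cap of angular radius
$\vartheta$ in the sphere $S^{n-1}$, so that $\beta(\vartheta) \to 0$ as
$\vartheta \to 0$.

\begin{prop} \label{prop:conc}
  If $d(p,x) = 2r > 0$, then
  $$ \mu_x \{ \zeta \in X(\infty) \mid \angle_p(x,\zeta) > \alpha(r) \} \le \beta(\alpha(r)). $$
\end{prop}

\begin{proof}
  Let $w \in S_xX$. If the ray $c_w$ contains a point $z$ with
  $d(p,z) \le r$, then $d(x,[p,z]) \ge r$. Proposition \ref{prop:vis},
  applied at $x$, then shows that $w$ lies in the cap of radius
  $\alpha(r)$ about $\sigma_x(p)$. Otherwise the same proposition, applied
  at $p$, gives $\angle_p(x,c_w(t)) \le \alpha(r)$ for all $t \ge 0$, and
  hence $\angle_p(x,c_w(\infty)) \le \alpha(r)$.
\end{proof}

\begin{thm2}
  For continuous $f: X(\infty) \to \R$, the function
  $H_f(x) = \int f\, d\mu_x$ is the unique harmonic function on $X$ with
  $\lim_{x \to \xi} H_f(x) = f(\xi)$ for all $\xi \in X(\infty)$.
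\end{thm2}

\begin{proof}
  (a) Fix $p \in X$. By Theorem \ref{thm:RN},
  $$ H_f(x) = \int_{X(\infty)} f(\xi)\, e^{-h b_{p,\xi}(x)}\, d\mu_p(\xi). $$
  The functions $e^{-h b_{p,\xi}}$ are harmonic by (F4), and they are
  bounded by $e^{h d(p,\cdot)}$. Hence $H_f$ is continuous and, by Fubini's
  theorem, $\int_X H_f\, \Delta\psi = 0$ for all $\psi \in C_0^\infty(X)$.
  By Weyl's lemma, $H_f$ is smooth and harmonic.

  (b) With $r = d(p,x)/2$, Proposition \ref{prop:conc} gives
  $$ |H_f(x) - f(\xi)| \le \sup_{\angle_p(x,\zeta) \le \alpha(r)} |f(\zeta) - f(\xi)|
     + 2 \Vert f \Vert_\infty\, \beta(\alpha(r)). $$
  If $x \to \xi$, then $\alpha(r) \to 0$ and $\angle_p(x,\xi) \to 0$, so
  both terms tend to zero.

  (c) The difference of two solutions extends continuously by zero to the
  compact space $\overline X$. It vanishes by the maximum principle.
\end{proof}

\section{Bounded eigenfunctions}

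Since $\lambda$ is real, we may consider real and imaginary parts
separately and assume that all functions in this section are real valued.

\begin{thm3}
  If $f$ is a bounded solution of $\Delta f + \lambda f = 0$ with
  $\lambda \in \R \setminus \{0\}$, and $\{K_j\}$ is an isoperimetric
  exhaustion of a horosphere $\HH$, then the mean of $f$ over $K_j$ tends
  to zero.
\end{thm3}

\begin{proof}
  We use the gradient estimate of Cheng and Yau \cite{ChY}: on a complete
  manifold with Ricci curvature bounded below, there is a constant $C'$
  such that every positive harmonic function $u$ on a unit ball satisfies
  $\Vert \grad u \Vert \le C'u$ at the centre. Let $\chi'' = \lambda\chi$
  and $\chi(0) = 1$. For large $M$, the function
  $u(x,s) = M + f(x)\chi(s)$ is positive and harmonic on
  $X \times [-1,1]$. The estimate at the points $(x,0)$ shows that
  $\grad f$ is bounded.

  Let $\HH$ be a level set of $b_v$, let $\eta_t$ be the flow of
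  $\grad b_v$, and put $\HH_t = \eta_t(\HH)$. By (F4) and (F2), the map
  $\eta_t: \HH \to \HH_t$ has Jacobian $e^{ht}$ and stretches lengths by at
  most $e^{k|t|}$, and
  $\Delta = \partial_t^2 + h\partial_t + \Delta_{\HH_t}$. Define
  $$ g_j(t) = \frac{1}{\vol_{n-1}(K_j)} \int_{K_j} f(\eta_t(x))\, dx. $$
  The eigenvalue equation and the divergence theorem on $\HH_t$ give
  \begin{align*}
    |g_j'' + h g_j' + \lambda g_j|(t)
    &= \frac{e^{-ht}}{\vol_{n-1}(K_j)} \Big| \int_{\eta_t(K_j)} \Delta_{\HH_t} f \Big| \\
    &\le e^{-ht + (n-2)k|t|}\, \Vert \grad f \Vert_\infty\,
      \frac{\vol_{n-2}(\partial K_j)}{\vol_{n-1}(K_j)},
  \end{align*}
  and this tends to zero locally uniformly in $t$. The initial data
  $(g_j(0),g_j'(0))$ are bounded. Along any subsequence for which they
  converge, variation of constants shows that $g_j$ converges pointwise to
  a solution $g$ of $g'' + hg' + \lambda g = 0$, and
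  $|g| \le \Vert f \Vert_\infty$ on $\R$. As $h \neq 0$ and
  $\lambda \neq 0$, the polynomial $z^2 + hz + \lambda$ has no root on the
  imaginary axis, so $g = 0$. Therefore $g_j(0) \to 0$.
\end{proof}

The last proof does not involve horospheres.

\begin{thm4}
  If $F \in C(\overline X)$ is smooth on $X$ and satisfies
  $\Delta F + \lambda F = 0$ with $\lambda \in \R \setminus \{0\}$, then
  $F(\xi) = 0$ for all $\xi \in X(\infty)$.
\end{thm4}

\begin{proof}
  Choose $x_j \in X$ with $x_j \to \xi$, and let $B_j$ be the closed unit
  ball about $x_j$. By Proposition \ref{prop:vis}, every sequence
  $y_j \in B_j$ converges to $\xi$. Hence
  $\sup_{B_j} |F - F(\xi)| \to 0$. Let $\epsilon > 0$. For large $j$, the
  function $F - \epsilon\, d(x_j,\cdot)^2$ is larger at $x_j$ than anywhere
  on $\partial B_j$, so it attains its maximum over $B_j$ at an interior
  point $y_j$. By the Laplace comparison theorem,
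  $$ -\lambda F(y_j) = \Delta F(y_j) \le \epsilon\, \Delta \big( d(x_j,\cdot)^2 \big)(y_j)
     \le \epsilon \big( 2 + 2(n-1) k \coth k \big). $$
  Letting $j \to \infty$ and then $\epsilon \to 0$, we find
  $-\lambda F(\xi) \le 0$. The same holds for $-F$, so $F(\xi) = 0$.
\end{proof}

\end{document}
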